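\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gext}{\bar{G}}
\newcommand{\Zising}{Z_{\mathrm{Ising}}}
\newcommand{\ZOST}{Z_{\mathrm{OST}}}
\newcommand{\Zfor}{Z_{\mathrm{forest}}}
\newcommand{\tb}{\theta^{\partial}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\title{Critical Ising model and spanning trees:\\ a proof without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of de Tili\`ere's theorem expressing the square of the critical Ising partition function of a finite isoradial graph as a sum over spanning trees. It uses no dimers and no determinants. A two-term identity at each edge turns the square into a sum over subgraphs. Subgraphs with a cycle cancel under a spin flip, and a telescoping sum converts the remaining forests into spanning trees with the required boundary weights. The proof also shows that the absolute value in the original statement can be removed.
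\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite isoradial graph, with rhombus half-angles $(\theta_e)_{e\in E}$. The critical Ising model on $G$ has the coupling constants found by Baxter \cite{Bax86},
\begin{equation}\label{equ:J}
J_e=\frac12\log\Bigl(\frac{1+\sin\theta_e}{\cos\theta_e}\Bigr),\qquad e\in E,
\end{equation}
and we write $\Zising(G,J)$ for its partition function with free boundary conditions. Joining the boundary of $G$ to one new vertex $r$ gives the \emph{extended graph} $\Gext$. This paper is a new proof of the following result, whose precise form is Theorem~\ref{thm:main} in Section~\ref{sec:3}.

\begin{thm}[de Tili\`ere \cite{dT16}]\label{thm:intro}
Let $\ZOST^{r,s}(\Gext,\tau)$ be the partition function of spanning trees of $\Gext$, with Kenyon's weights $\tan\theta_e$ \cite{Ken02} on the edges of $G$ and the weights \eqref{equ:tau} along the boundary. Then
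\[
\Zising(G,J)^2=2^{|V|}\,\bigl|\ZOST^{r,s}(\Gext,\tau)\bigr|.
\]
\end{thm}

\begin{rem}
The proof in \cite{dT16} takes as input the bipartite dimer representation of the double Ising model. It then applies Kasteleyn theory, the directed matrix-tree theorem, two modifications of the graph along the boundary, a correspondence between trees and matchings of the double graph, and the generalized Temperley bijection. A second route, for plus boundary conditions and valid also away from criticality, is given in \cite{dT21}. It starts from the same dimer model, and relies on matrix identities between Kasteleyn, Dirac and Laplace operators. The analogues on the torus \cite{BdT10,dT13,Cim12} are also statements about determinants.
\end{rem}

The proof below needs none of these tools. We show that $2^{-|V|}\Zising(G,J)^2$ and $\ZOST^{r,s}(\Gext,\tau)$ are both equal to one sum over the spanning forests of $G$, with real weights. Only elementary facts about plane graphs and their duals are assumed.

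Two of the ingredients are classical. The first is the representation of two Ising models by spins on $G$ and on its dual, that is, by a free-fermion six-vertex model. It goes back to Wegner \cite{Weg72} and Nienhuis \cite{Nie84}; see \cite{BdT14,Lis22} for general planar graphs. It is also the first step towards the dimer representation quoted in \cite{dT16}. The second is the correspondence of Baxter, Kelland and Wu \cite{BKW76} between the six-vertex and random-cluster models. Our edge identity \eqref{equ:split} is its local rule at $q=0$, written with spins in place of arrows, and our cancellation is the vanishing of the loop weight $\sqrt q$. That spanning trees arise as $q\to0$ is well known. We reprove what we use of both ingredients. What we add is their combination on a finite isoradial graph, with the boundary phases kept, and the observation that the boundary weights of \cite{dT16} telescope to the same expression. To our knowledge the theorem has not been proved in this way before. We do not recover the mapping from dimer configurations built in \cite{dT16}, which is not part of the statement.

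\medskip

\textbf{Outline of the paper}
\begin{itemize}
\item \underline{Section \ref{sec:2}}. Isoradial graphs and the critical Ising model. The squared partition function as a sum over primal and dual spins.
\item \underline{Section \ref{sec:3}}. The extended graph and its weights. Statement of Theorem \ref{thm:main}.
\item \underline{Section \ref{sec:4}}. Expansion over subgraphs and cancellation of cycles: \emph{this is where isoradiality is used.}
\item \underline{Section \ref{sec:5}}. Telescoping of the boundary weights, and end of the proof.
\end{itemize}

\section{Square of Ising partition function via primal and dual spins}\label{sec:2}

Throughout, $G=(V,E)$ is a finite, connected, simple plane graph. Its dual is $G^*=(V^*,E^*)$, and $o\in V^*$ is the outer face. We draw each dual vertex in the interior of its face, and each dual edge $e^*$ so that it crosses $e$ once and meets $G$ nowhere else.

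\subsection{Isoradial graphs}\label{sec:iso}

As in \cite{dT16}, the embedding of $G$ is \emph{isoradial} and \emph{regular}: each inner face is a polygon inscribed in a circle of radius $1$ whose center lies in the closure of the face, and each edge borders an inner face. The radii to the vertices cut an inner face into isosceles triangles, called \emph{half-rhombi}, one for each side $e$. We write $\theta_e\in[0,\frac\pi2)$ for the base angle of this triangle, and set
\[
\theta_{e^*}=\frac\pi2-\theta_e .
\]
The apex angles $2\theta_{e^*}$ fill a full turn around the center, so that
\begin{equation}\label{equ:face}
\sum_{e^*\ni u}\theta_{e^*}=\pi\qquad\text{for all }u\in V^*\setminus\{o\}.
\end{equation}

\subsection{Critical Ising model}

The partition function is
\[
\Zising(G,J)=\sum_{\sigma\in\{-1,1\}^V}\ \prod_{e=xy\in E}\exp(J_e\sigma_x\sigma_y).
\]
The critical coupling constants \eqref{equ:J} satisfy $\cosh 2J_e=1/\cos\theta_e$ and $\sinh 2J_e=\tan\theta_e$.

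\subsection{Primal and dual spins}

Let $\Omega$ be the set of functions $\xi:V\cup V^*\to\{-1,1\}$ with $\xi_o=1$. For an edge $e=xy$ with dual edge $e^*=uv$, put
\begin{equation}\label{equ:w}
w_e(\xi)=
\begin{cases}
1/\cos\theta_e&\text{if }\xi_x=\xi_y\text{ and }\xi_u=\xi_v,\\
\tan\theta_e&\text{if }\xi_x=\xi_y\text{ and }\xi_u\neq\xi_v,\\
1&\text{if }\xi_x\neq\xi_y\text{ and }\xi_u=\xi_v,\\
0&\text{if }\xi_x\neq\xi_y\text{ and }\xi_u\neq\xi_v.
\end{cases}
\end{equation}

\begin{lem}[\cite{Weg72,Nie84}]\label{lem:spins}
$\displaystyle \Zising(G,J)^2=2^{|V|}\sum_{\xi\in\Omega}\prod_{e\in E}w_e(\xi)$.
\end{lem}

\begin{proof}
Write a pair of spin configurations as $(\sigma,\xi\sigma)$ with $\sigma,\xi\in\{-1,1\}^V$, and fix $\xi$. The edge $e=xy$ contributes
\[
\exp\bigl(J_e(1+\xi_x\xi_y)\sigma_x\sigma_y\bigr)=a_e+b_e\sigma_x\sigma_y,
\]
where $(a_e,b_e)$ is $(1/\cos\theta_e,\tan\theta_e)$ if $\xi_x=\xi_y$, and $(1,0)$ otherwise. Expanding the product over edges and summing over $\sigma$ gives $2^{|V|}\sum_P\prod_{e\in P}b_e\prod_{e\notin P}a_e$, where $P$ runs over the subsets of $E$ with even degree at every vertex. By planarity, these subsets are in bijection with the extensions of $\xi$ to $V^*$ such that $\xi_o=1$: the set $P$ consists of the edges separating faces of opposite signs. Under this bijection the summand is $\prod_e w_e(\xi)$.
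\end{proof}

\section{Statement of main result}\label{sec:3}

We recall the definitions of \cite{dT16}, numbering the boundary for later use.

\subsection{Extended graphs, boundary angles}

The \emph{extended graph} $\Gext$ is obtained by placing a vertex $r$ in the outer face of $G$, and joining it by an edge to each of the $n$ corners of that face. We call these edges \emph{spokes}. In the dual graph $\Gext^*$, the vertex $o$ is replaced by a cycle of length $n$ surrounding $G$. Fix a vertex $s$ of this cycle, and list its vertices clockwise as
\[
s=u_0,\ u_1,\ \dots,\ u_n=s.
\]
Let $f_j=x_jr$ be the spoke dual to $u_{j-1}u_j$. The vertices $x_1,\dots,x_n$ are the \emph{boundary vertices} of $G$; a cut vertex may appear more than once in this list.

Suppose that the corner containing $f_j$ lies between the edges $e$ and $e'$ of $G$, and has angle $\gamma_j$. Its \emph{boundary half-angle} is
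\[
\tb_j=\tfrac12(\gamma_j-\theta_e-\theta_{e'}).
\]
Thus $2\tb_j$ is the angle left at $x_j$ once the half-rhombi of $e$ and $e'$ are completed to rhombi; it is negative if these rhombi overlap. For any set $C$ of primal or dual vertices, put
\[
\tb(C)=\sum_{j\,:\,x_j\in C}\tb_j,
\]
which is $0$ if $C$ contains no boundary vertex. A corner of an inner face between edges $e$ and $e'$ has angle $\theta_e+\theta_{e'}$. Adding up all the corners at a vertex therefore gives
\begin{equation}\label{equ:vertex}
\sum_{e\ni x}\theta_e=\pi-\tb(\{x\})\qquad\text{for all }x\in V.
\end{equation}

\subsection{Statement of main result}

If $T$ is a spanning tree of $\Gext$, the duals of the edges not in $T$ form a spanning tree $T^*$ of $\Gext^*$. Orient $T$ towards $r$ and $T^*$ towards $s$. An edge $e$ of $G$ has weight $\tan\theta_e$ and its dual has weight $1$, in either direction. The remaining oriented edges that can occur have weights
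\begin{equation}\label{equ:tau}
\tau_{(x_j,r)}=2\sin\frac{\tb_j}{2},\qquad
\tau_{(u_{j-1},u_j)}=\ee^{-i\tb_j/2},\qquad
\tau_{(u_j,u_{j-1})}=\ee^{i\tb_j/2}.
\end{equation}
Let $\tau(T)$ be the product of the weights of all oriented edges of $T$ and $T^*$, and define
\[
\ZOST^{r,s}(\Gext,\tau)=\sum_{T}\tau(T).
\]

A \emph{spanning forest} of $G$ is a subset $F\subset E$ with no cycle. Its \emph{components} are those of the graph $(V,F)$, isolated vertices included. Define
\[
\Zfor(G)=\sum_{F\text{ spanning forest}}\ \prod_{e\in F}\tan\theta_e\prod_{C\text{ component of }F}2\sin\frac{\tb(C)}{2}.
\]

\begin{thm}\label{thm:main}
Let $G$ be a finite isoradial graph with a regular embedding, and let $J$ be the critical coupling constants. For every choice of the root $s$,
\[
\Zising(G,J)^2=2^{|V|}\,\Zfor(G)=2^{|V|}\,\ZOST^{r,s}(\Gext,\tau).
\]
In particular $\ZOST^{r,s}(\Gext,\tau)$ is a positive real number, and Theorem \ref{thm:intro} holds.
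\end{thm}

Section \ref{sec:4} proves the first equality and Section \ref{sec:5} the second.

\section{From spins to spanning forests of $G$}\label{sec:4}

\subsection{Splitting the edge weights}

For $e=xy$ and $e^*=uv$, let $m_e=\frac14(\xi_x+\xi_y)(\xi_u+\xi_v)$. Then
\begin{equation}\label{equ:split}
w_e(\xi)=\ind_{\{\xi_x=\xi_y\}}\tan\theta_e\;\ee^{i(\theta_e-\frac\pi2)m_e}+\ind_{\{\xi_u=\xi_v\}}\,\ee^{i\theta_em_e}.
\end{equation}
Indeed, in the last three cases of \eqref{equ:w} we have $m_e=0$, and the identity is immediate. In the first case $m_e=\pm1$, and the right-hand side is $\ee^{\pm i\theta_e}(1\mp i\tan\theta_e)=1/\cos\theta_e$.

For $A\subset E$, let $A^*=\{e^*:e\notin A\}$. The components of $(V,A)$ and of $(V^*,A^*)$ are called the primal and dual \emph{clusters} of $A$. They are pairwise disjoint subsets of the plane. Let $\Omega_A$ be the set of $\xi\in\Omega$ which are constant on each cluster $C$, and write $\xi_C$ for the value on $C$. Insert \eqref{equ:split} in Lemma~\ref{lem:spins} and expand, letting $A$ be the set of edges where the first term is chosen. This yields
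\begin{equation}\label{equ:expansion}
\Zising(G,J)^2=2^{|V|}\sum_{A\subset E}\Bigl(\prod_{e\in A}\tan\theta_e\Bigr)S(A),
\end{equation}
where
\[
S(A)=\sum_{\xi\in\Omega_A}\ee^{i\Phi(\xi)},\qquad
\Phi(\xi)=\sum_{e\in E}\Bigl(\theta_e-\frac\pi2\ind_{\{e\in A\}}\Bigr)m_e .
\]

\subsection{Phase of a tree}

Fix $A$. Multiplying out each $m_e$ writes $\Phi$ as a sum of multiples of monomials $\xi_x\xi_u$, with $x\in V$ and $u\in V^*$. For a cluster $C$, let $\Phi_C$ be the sum of the terms involving a vertex of $C$.

\begin{lem}\label{lem:phase}
Let $C$ be a cluster which is a tree and does not contain $o$. There is a cluster $D$ of the other type such that, for all $\xi\in\Omega_A$,
\[
\Phi_C(\xi)=\pm\,\xi_C\,\xi_D\,\frac{\pi-\tb(C)}{2},
\]
with the sign $+$ if $C$ is primal and $-$ if $C$ is dual.
\end{lem}

\begin{proof}
Suppose that $C$ is primal, with $k$ vertices and $k-1$ edges. A closed curve running closely around the tree $C$ visits every face incident to $C$, and crosses no edge of $A$. These faces thus belong to a single dual cluster $D$. By \eqref{equ:vertex},
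\[
\Phi_C(\xi)=\frac{\xi_C\xi_D}{2}\sum_{x\in C}\sum_{e\ni x}\Bigl(\theta_e-\frac\pi2\ind_{\{e\in A\}}\Bigr)
=\frac{\xi_C\xi_D}{2}\Bigl(k\pi-\tb(C)-(k-1)\pi\Bigr).
\]
If $C$ is dual, note that $\theta_e-\frac\pi2\ind_{\{e\in A\}}=-\bigl(\theta_{e^*}-\frac\pi2\ind_{\{e^*\in A^*\}}\bigr)$. The same computation then applies in $G^*$, with \eqref{equ:face} in place of \eqref{equ:vertex} and with the opposite sign.
\end{proof}

\subsection{Cancellation of cycles}

\begin{prop}\label{prop:S}
If $A$ contains a cycle, then $S(A)=0$. Otherwise $S(A)=\prod_C2\sin\frac{\tb(C)}{2}$, where $C$ runs over the components of the forest $A$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a cycle of $A$. Among the cycles of $A$ or of $A^*$ lying in the closed disc bounded by $\Gamma$, choose one, $\Gamma'$, whose interior is minimal for inclusion. An edge of the other graph that crosses $\Gamma'$ does so once, and hence has an endpoint inside $\Gamma'$. The cluster $C$ of this endpoint does not meet $\Gamma'$, so it lies strictly inside $\Gamma'$, and by minimality it is a tree. Being strictly inside $\Gamma$, it contains neither $o$ nor a boundary vertex. Lemma~\ref{lem:phase} gives $\Phi_C(\xi)=\pm\frac\pi2$ for all $\xi\in\Omega_A$. Reversing the spin of $C$ is an involution of $\Omega_A$ which negates $\Phi_C$ and preserves $\Phi-\Phi_C$. It therefore multiplies $\ee^{i\Phi}$ by $-1$, and $S(A)=0$.

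If $A$ is a forest, it does not separate the plane. There is then a single dual cluster, whose spin is $\xi_o=1$. Each term of $\Phi$ involves exactly one primal vertex, so $\Phi=\sum_C\Phi_C$, the sum being over the components of $A$. By Lemma~\ref{lem:phase},
\[
S(A)=\prod_C\ \sum_{\xi_C=\pm1}\ee^{i\xi_C(\pi-\tb(C))/2}=\prod_C2\sin\frac{\tb(C)}{2}.\qedhere
\]
\end{proof}

Together with \eqref{equ:expansion}, this proves that $\Zising(G,J)^2=2^{|V|}\Zfor(G)$.

\section{From spanning forests of $G$ to spanning trees of $\Gext$}\label{sec:5}

For $C\subset V$, let $I_C=\{j:x_j\in C\}$. A spanning tree $T$ of $\Gext$ amounts to a spanning forest $F=T\cap E$ of $G$, together with one spoke $f_{k(C)}$, $k(C)\in I_C$, for each component $C$ of $F$. The edge $u_{j-1}u_j$ belongs to $T^*$ exactly when $f_j$ is not one of the chosen spokes.

\subsection{Orientation of the dual tree along the boundary}

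\begin{lem}\label{lem:orientation}
Let $C$ be a component of $F$, let $k=k(C)$, and let $j\in I_C\setminus\{k\}$. In $T^*$, the edge $u_{j-1}u_j$ points to $u_{j-1}$ if $j<k$, and to $u_j$ if $j>k$.
\end{lem}

\begin{proof}
The spokes $f_j$, $f_k$ and the path of $C$ from $x_j$ to $x_k$ form a cycle, all of whose edges except $f_j$ are in $T$. Hence $u_{j-1}u_j$ is the only edge of $T^*$ crossing this cycle, and it points to the side containing $s$. If $j<k$, the path $s=u_0,\dots,u_{j-1}$ crosses only $f_1,\dots,f_{j-1}$, so $u_{j-1}$ is on that side. If $j>k$, the path $u_j,\dots,u_n=s$ crosses only $f_{j+1},\dots,f_n$, so $u_j$ is on that side.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

Put $z_j=\ee^{i\tb_j/2}$. By \eqref{equ:tau} and Lemma \ref{lem:orientation},
\[
\tau(T)=\prod_{e\in F}\tan\theta_e\ \prod_Ct_C\bigl(k(C)\bigr),\qquad\text{where}\quad
t_C(k)=\frac{z_k-z_k^{-1}}{i}\prod_{\substack{j\in I_C\\ j<k}}z_j\prod_{\substack{j\in I_C\\ j>k}}z_j^{-1}.
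\]
Fix $C$, and for $0\le k\le n$ let $p_k=\prod_{j\in I_C,\,j\le k}z_j\prod_{j\in I_C,\,j>k}z_j^{-1}$. Then $(p_k-p_{k-1})/i$ equals $t_C(k)$ if $k\in I_C$, and $0$ otherwise. Consequently
\[
\sum_{k\in I_C}t_C(k)=\frac{p_n-p_0}{i}=2\sin\frac{\tb(C)}{2}.
\]
This includes the case where $I_C$ is empty: both sides are then $0$, and $F$ extends to no spanning tree. Given $F$, the indices $k(C)$ are chosen independently. Summing over them, and then over $F$, gives $\ZOST^{r,s}(\Gext,\tau)=\Zfor(G)$. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
As an example, let $G$ be a square. Then $\theta_e=\frac\pi4$, $\tb_j=\frac\pi2$ and $\Zising(G,J)=24$. A component with $1,2,3,4$ vertices has weight $\sqrt2,2,\sqrt2,0$. The forests with $0,1,2,3$ edges contribute $4,16,16,0$ in total, and indeed $24^2=2^4\cdot36$.
\end{rem}

\end{document}
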